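\documentclass{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\bA}{{\mathbb A}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\bF}{{\mathbb F}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cG}{{\mathcal G}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\adj}{adj}

\begin{document}

\title{Secure summation on arbitrary networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The nodes of a network hold private inputs, and a destination wishes to learn their sum while coalitions of nodes and wiretappers learn nothing more. No keys are shared in advance. We determine the capacity of this problem for every directed network in which all the nodes other than the destination hold inputs, and for every family of adversaries. It equals the smaller of a directed minimum cut and a partition bound on the links hidden from the adversary. More generally, we find the entire region of rates and leakages, allowing several destinations and links with several receivers. The converse covers arbitrary interactive protocols. The matching protocol is explicit, works over every finite abelian group, and is optimal against all adversaries at once. It uses intermediate processing to make the same symbols serve both as keys and as carriers of partial sums. As applications, we express the least total communication on any graph by a linear program, and show that on sparse random graphs privacy is asymptotically free until the size of the coalition reaches half the average degree.
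\end{abstract}

\section{Introduction}
Adding private inputs without revealing them is one of the basic tasks of secure computation \cite{Benaloh86}, and it is the central step of secure aggregation in federated learning \cite{Bonawitz17}. In its information-theoretic form, each of $n$ nodes holds a vector over a finite abelian group, a destination must learn the sum of these vectors, and a coalition of nodes must learn nothing beyond its own inputs and, if it contains the destination, the sum. The nodes start with independent randomness, so any key that they need has to travel over the same links as the data.

It is well understood when this task is feasible. On an undirected graph, the nodes outside the coalition have to remain connected; see \cite{Beimel07,Gupta17} for private computation on incomplete graphs and \cite{ZhaoSun24} for a hypergraph form of this criterion. Its cost has been found mainly when any two nodes can talk directly. Chor and Kushilevitz \cite{ChorK93} counted the messages needed for a single sum, Franklin and Yung \cite{FranklinYung92} showed that computing many instances together saves communication, and Data, Prabhakaran, and Prabhakaran \cite{DPP16} proved tight bounds for three parties. The strongest result known to us is the recent theorem of Sun \cite{Sun26}. For any number of parties and any collusion threshold, it gives the least total number of transmitted symbols, together with the randomness required of each party. The works \cite{ZhaoSun24,Chou26} treat one-round summation with correlated keys, the second of them allowing some leakage. For acyclic networks with relay nodes and a wiretapper there are upper and lower bounds on the rate, which in general do not meet \cite{GBY24,XuGeLiu22}. To our knowledge, the following question has remained open: given a network with prescribed link capacities and a family of coalitions, at what rate can the sum of the inputs of its nodes be computed securely?

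In this paper we answer this question. For a directed graph with capacities $c$ and a destination $d$, the answer is
\begin{equation}\label{eq:intro}
 \min\Big\{\min_{\emptyset\ne S\not\ni d}c^+(S),\ \min_{F}\min_{\cP}\frac{c(\cP)}{|\cP|-1}\Big\}.
\end{equation}
Here $c^+(S)$ is the capacity of the links that leave $S$, the set $F$ runs over the coalitions, $\cP$ runs over the partitions of the nodes outside $F$ into two or more parts, and $c(\cP)$ is the capacity of the links that join different parts, in either direction. The first term is the capacity without privacy, and the second measures how much key the honest nodes can exchange unobserved. A protocol that first distributes keys and then sends masked inputs pays for these two needs separately. Formula \eqref{eq:intro} says that it suffices to pay for the more expensive of them.

Our starting point is the work of Patra and Barg on node repair on graphs \cite{PatraBarg22}. They write the value to be recovered as a fixed linear combination of the helpers' symbols, let the intermediate nodes pass on partial sums of this combination, and match the resulting traffic with an entropy bound for subsets of helpers. Privacy is not considered there. In Sec.~\ref{sec:bounds} we apply a bound of this type to all the parts of a partition at once, conditionally on the view of the adversary. In Sec.~\ref{sec:protocol} we apply intermediate processing to a linear combination that involves \emph{every} symbol sent in the network, and show that the bounds are attained. The main result, Theorem~\ref{thm:main}, goes beyond \eqref{eq:intro}. It covers several destinations, wiretapped links, and local broadcast, and it gives the least possible leakage to every adversary for which privacy is impossible. Sec.~\ref{sec:ext} deals with active coalitions and with the start-up delay of the protocol. In Sec.~\ref{sec:LP} we find the least total communication on a given graph, and in Sec.~\ref{sec:random} we evaluate the capacity of random graphs.

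Two restrictions should be stated at the outset. We do not minimize the amount of randomness, so the randomness part of \cite{Sun26} is not a consequence of our results. Also, every node contributes an input to each sum other than its own. Pure relays, such as those of \cite{GBY24}, can take part in our protocol with zero inputs, but then we do not claim that it is optimal.

Several of our tools have a history of their own. Partition bounds and their relation to tree packing are familiar from secret key agreement \cite{NitinawaratN10}. The link between unions of forests and generic matrices of the shape used below goes back to rigidity theory \cite{Whiteley88}. Liang and Vaidya \cite{LiangVaidya11} used such matrices for an equality test in Byzantine broadcast, run separately from the transmission of data. Describing networks with cycles by means of a delay variable is standard in network coding \cite{KoetterMedard03}, and the hypergraph versions of the packing theorems are due to Frank et al.\ \cite{FKKir03,FKKri03}. Our contribution is a causal protocol that meets the directed constraint and the partition constraints of all the adversaries with the same symbols, and the resulting capacity theorem.

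\section{Lower bounds on communication and leakage}\label{sec:bounds}

\subsection{Intermediate processing: A reminder}
In \cite{PatraBarg22} the contents of a failed node are written as $\sum_i y_iU_i$, where $y_i$ is the symbol of the $i$th helper and the vectors $U_i$ do not depend on the data. A node of the repair tree can therefore replace the symbols of all its descendants by their joint contribution to this sum. We will use the following reading of this rule: at every node other than the root, the outgoing vector minus the incoming vectors equals the contribution of the node. Adding up these \emph{balance equations} shows that the root receives the required value. This argument does not need a tree. It works whenever the endpoints of each link account for its symbol in the same way, and on a graph with cycles it leaves some symbols free to be chosen at random.

\subsection{Problem statement}
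A \emph{network} consists of a set $V$ of $n\ge2$ nodes and a finite set $E$ of links. A link $e$ has a sender $s(e)$, a nonempty set of receivers $\Gamma(e)\subseteq V\setminus\{s(e)\}$, and a capacity $c_e\ge0$. Its \emph{endpoints} are the nodes of $V(e)=\{s(e)\}\cup\Gamma(e)$. A symbol sent on $e$ reaches all the receivers unchanged. Directed graphs correspond to the case $|\Gamma(e)|=1$.

Let $\bA$ be a finite abelian group of order $q\ge2$. Entropies and logarithms are taken to the base $q$. For every $d\in V$ we are given a length $L_d\ge0$. Each node $v\ne d$ holds an input $W_{v,d}\in\bA^{L_d}$, and the node $d$ has to compute
$$
 Z_d=\sum_{v\ne d}W_{v,d}.
$$
A summand held by $d$ itself can be added at the end, so we omit it. In the case of a single destination only one of the $L_d$ is positive. The inputs are independent and uniform, and $W$ denotes all of them. Every node also has a finite source of private randomness, and these sources are independent of each other and of $W$. We write $X_v$ for the inputs and the randomness of $v$, and put $X_S=(X_v)_{v\in S}$. Similarly, $W_S$ denotes the inputs held in $S$, and $Z_S=(Z_d)_{d\in S}$.

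A \emph{protocol of length $N$} is a finite sequence of transmissions whose order, links, and alphabets are fixed in advance. A symbol sent on $e$ is a function of $X_{s(e)}$ and of the symbols that $s(e)$ has received so far. The logarithms of the sizes of the alphabets used on $e$ add up to at most $Nc_e$. The number of rounds is not restricted. At the end every node $d$ outputs an estimate of $Z_d$, and $\epsilon$ denotes the probability that some estimate is wrong.

An \emph{observer} is a pair $O=(F,B)$ formed of a coalition $F\subsetneq V$ and a set $B\subseteq E$ of wiretapped links. Let $V_O=V\setminus F$, and let $E_O$ be the set of \emph{hidden} links, that is, the links outside $B$ with no endpoint in $F$. The view $Y_O$ consists of $X_F$ and all the symbols sent on the links outside $E_O$. The \emph{leakage} is
$$
 \ell_O=I(W;Y_O\mid W_F,Z_F).
$$
The protocol is \emph{perfectly private} against $O$ if the law of $Y_O$ given the inputs depends on them only through $(W_F,Z_F)$. Until Sec.~\ref{sec:ext} the nodes of $F$ are assumed to follow the protocol.

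Rates $(R_d)_{d\in V}$ and leakage rates $(\Lambda_O)_O$ are called \emph{achievable} if there is a sequence of protocols with $N\to\infty$, $L_d/N\to R_d$, $\epsilon\to0$, and $\limsup\ell_O/N\le\Lambda_O$ for all $O$. Throughout, $R=\sum_dR_d$ and $L=\sum_dL_d$.

\subsection{The lower bounds}
Let $c^+(S)$ be the total capacity of the links whose sender is in $S$ and which have a receiver outside $S$. A hidden link \emph{crosses} a partition $\cP$ of $V_O$ if it has endpoints in at least two parts. Let $c_O(\cP)$ be the total capacity of such links, and define the \emph{deficiency}
\begin{equation}\label{eq:def}
 \Delta_O=\max_{\cP}\big\{(|\cP|-1)R-c_O(\cP)\big\}.
\end{equation}
The partition with one part shows that $\Delta_O\ge0$. We put $\phi=h(\epsilon)+\epsilon L$, where $h$ is the binary entropy function. By Fano's inequality, a variable with at most $q^L$ values has conditional entropy at most $\phi$ given any data that identify it whenever all the outputs are correct.

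The first bound is the usual cut-set bound.

\begin{lemma}\label{lemma:cut}
For every nonempty $S\subseteq V$ we have $\sum_{d\notin S}L_d\le Nc^+(S)+\phi$.
\end{lemma}
\begin{proof}
Let $M$ be the symbols sent on the links counted in $c^+(S)$, and let $Q=(\sum_{v\in S}W_{v,d})_{d\notin S}$. The variable $Q$ is uniform and independent of $X_{V\setminus S}$. The outputs of the nodes outside $S$ are functions of $(X_{V\setminus S},M)$, and if they are correct, this pair identifies $Q$. Hence $H(Q)=H(Q|X_{V\setminus S})\le H(M)+\phi$.
\end{proof}

For the second bound, fix an observer $O$ and a partition $\cP=\{P_1,\dots,P_m\}$ of $V_O$. Let $M$ now denote the symbols sent on the hidden links that cross $\cP$. We need the standard rectangle property of protocols.

\begin{lemma}\label{lemma:rect}
Given $(Y_O,M)$, the variables $X_{P_1},\dots,X_{P_m}$ are independent. The symbols received by the nodes of $P_i$ are functions of $(X_{P_i},Y_O,M)$.
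\end{lemma}
\begin{proof}
Call a link internal if it is hidden and all its endpoints lie in one part. Fix a value of $(Y_O,M)$ of positive probability. It specifies $X_F=x_F$ and all the symbols on the links that are not internal. For a value $x$ of $X_{P_i}$, run the nodes of $P_i$ alone, supplying them with the specified symbols on these links. Let $A_i$ be the set of those $x$ for which the nodes of $P_i$ send precisely the specified symbols on the links that are not internal. By induction on the transmissions, $(Y_O,M)$ takes the fixed value if and only if $X_F=x_F$ and $X_{P_i}\in A_i$ for all $i$, and in this case the separate runs agree with the true one. Conditioning independent variables on a product event leaves them independent.
\end{proof}

\begin{lemma}\label{lemma:part}
$\ell_O\ge(m-1)L-Nc_O(\cP)-m\phi$.
\end{lemma}
\begin{proof}
For $d\in V_O$ let $i(d)$ be the index of the part that contains $d$, and for $d\in F$ put $i(d)=m$. Define
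$$
 Q_i=\Big(\sum_{v\in P_i}W_{v,d}\Big)_{d:\,i(d)\ne i},\qquad Q=(Q_1,\dots,Q_m).
$$
Then $Q$ consists of $(m-1)L$ independent uniform symbols. It is independent of $(W_F,Z_F)$, because for every $d\in F$ the sum $Z_d$ contains the uniform summand $\sum_{v\in P_m}W_{v,d}$, which does not enter $Q$.

By Lemma~\ref{lemma:rect}, the variables $Y_O$, $M$, and $X_{V_O\setminus P_i}$ determine the inputs and the outputs of all the nodes outside $P_i$. If $i(d)\ne i$, then $d\notin P_i$, so these data identify $Q_i$ when the outputs are correct. Since $Q_i$ is a function of $X_{P_i}$, the same lemma gives
$$
 H(Q_i|Y_O,M)=H(Q_i|Y_O,M,X_{V_O\setminus P_i})\le\phi.
$$
Therefore
\begin{align*}
 (m-1)L&=H(Q|W_F,Z_F)\\
 &\le I(Q;Y_O|W_F,Z_F)+H(Q|Y_O)\\
 &\le\ell_O+H(M)+H(Q|Y_O,M)\\
 &\le\ell_O+Nc_O(\cP)+m\phi.\qedhere
\end{align*}
\end{proof}

Dividing the bounds of Lemmas~\ref{lemma:cut} and~\ref{lemma:part} by $N$ and passing to the limit, we obtain the following.

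\begin{proposition}\label{prop:converse}
Achievable rates and leakage rates satisfy
\begin{align}
 c^+(S)&\ge\sum_{d\notin S}R_d&&\text{for all nonempty }S\subseteq V,\label{eq:cut}\\
 \Lambda_O&\ge\Delta_O&&\text{for all observers }O.\label{eq:leak}
\end{align}
\end{proposition}

Condition \eqref{eq:cut} depends on the directions of the links, while \eqref{eq:leak} does not. They also lead to different packings of trees: one packing in the whole network for \eqref{eq:cut}, and a separate one for each observer in \eqref{eq:leak}. The next section shows how to satisfy all of them together.

\section{A protocol that attains the bounds}\label{sec:protocol}
Until Sec.~\ref{sec:region} we assume that all the links have capacity one (parallel links are allowed), and that the $R_d$ are integers that satisfy \eqref{eq:cut}. We split the task into $R$ streams indexed by $j\in[R]=\{1,\dots,R\}$. Stream $j$ has destination $d_j$, and each node $d$ is the destination of $R_d$ streams.

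\subsection{The balance equations}
We begin by giving every stream its own tree.

\begin{lemma}\label{lemma:trees}
There are disjoint sets $T_1,\dots,T_R\subseteq E$ and a receiver $\pi(e)\in\Gamma(e)$ for each link $e$ in these sets, such that the arcs $(s(e),\pi(e))$, $e\in T_j$, form a spanning tree of $V$ directed toward $d_j$.
\end{lemma}

For directed graphs this is Edmonds' theorem. The reduction to that case, which follows \cite{FKKir03}, is given in the appendix. The links outside $T_1\cup\dots\cup T_R$ will be called \emph{key links}.

Using these trees separately would compute the sums, but would not hide anything. We will make every link take part in every stream, with a delay that keeps the protocol causal. A \emph{triple} is an element $(e,v,j)$ with $e\in E$, $v\in\Gamma(e)$, and $j\in[R]$. It is a \emph{tree triple} if $e\in T_j$ and $v=\pi(e)$. Note that a link belongs to at most one tree triple. Assign the delay $a(e,v,j)=0$ to the tree triples. If there are $K$ other triples, assign them the delays $n,2n,4n,\dots,2^{K-1}n$ in any order. Put $D=2^Kn$, so that $D$ exceeds the sum of all the delays.

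Let $b_{e,v,j}\in\bZ^{V\times[R]}$ be the vector with $+1$ in position $(s(e),j)$, with $-1$ in position $(v,j)$, and with zeros elsewhere. The \emph{label} of the link $e$ is the vector of polynomials
\begin{equation}\label{eq:label}
 U_e=\sum_{v\in\Gamma(e)}\sum_{j=1}^R z^{a(e,v,j)}\,b_{e,v,j}.
\end{equation}

Fix $N>D$. We write a sequence of $N$ elements of $\bA$ as $\sum_{k=0}^{N-1}x[k]z^k$. These sequences form a module $\bA_N$ over $\bZ[z]/(z^N)$. If $y_e\in\bA_N$ is the sequence sent on the link $e$, put
$$
 \partial y=\sum_{e\in E}y_eU_e\in\bA_N^{V\times[R]}.
$$
The entry $(\partial y)_{v,j}$ involves only links that have $v$ as an endpoint. Moreover, by the definition of the vectors $b_{e,v,j}$,
\begin{equation}\label{eq:zero}
 \sum_{v\in V}(\partial y)_{v,j}=0\quad\text{for all }j.
\end{equation}

Each node $v\ne d_j$ writes its $N-D$ input symbols for stream $j$ as a sequence $w_{v,j}\in z^D\bA_N$. Thus $L_d=R_d(N-D)$, and the first $D$ positions carry no data. The protocol consists of three rules.
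\begin{enumerate}
\item On every key link the sender transmits $N$ independent uniform elements of $\bA$.
\item Every node $v\ne d_j$ chooses the symbols on its outgoing link in $T_j$ so that
\begin{equation}\label{eq:balance}
 (\partial y)_{v,j}=w_{v,j}.
\end{equation}
\item The node $d_j$ outputs the last $N-D$ coefficients of $-(\partial y)_{d_j,j}$.
\end{enumerate}
By \eqref{eq:zero} and \eqref{eq:balance}, $-(\partial y)_{d_j,j}=\sum_{v\ne d_j}w_{v,j}$, so the output is correct.

Let us check that rule 2 can be carried out. Let $e\in T_j$ have sender $v$. The coefficient of $z^k$ in \eqref{eq:balance} reads
\begin{equation}\label{eq:step}
 y_e[k]=w_{v,j}[k]+\sum_{f\in T_j:\,\pi(f)=v}y_f[k]+\xi,
\end{equation}
where $\xi$ is a signed sum of symbols $y_f[k']$ with $v\in V(f)$ and $k'\le k-n$. Let $h_e\le n-2$ be the length of the longest directed path in $T_j$ that ends at $v$, and put $h_e=0$ for key links. Send $y_e[k]$ in round $k+h_e$. The links $f$ in the sum in \eqref{eq:step} have $h_f<h_e$, and the symbols in $\xi$ are sent no later than in round $k-2$. Hence $v$ knows the right-hand side of \eqref{eq:step} in time. The protocol takes at most $N+n-2$ rounds, and each link carries at most one symbol per round.

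\subsection{What an observer learns}
Fix an observer $O$ and consider the group
$$
 \cZ=\Big\{\delta\in\bA_N^{V_O\times[R]}:\ \sum_{v\in V_O}\delta_{v,j}=0\text{ for all }j\Big\}.
$$
If $x\in\bA_N^E$ vanishes outside $E_O$, then $\partial x$ vanishes on $F\times[R]$, and by \eqref{eq:zero} it can be regarded as an element of $\cZ$. Let $\cI\subseteq\cZ$ be the subgroup of all such elements $\partial x$.

For an assignment of inputs $w$, define $\hat w\in\bA_N^{V_O\times[R]}$ by putting $\hat w_{v,j}=w_{v,j}$ for $v\ne d_j$, and
$$
 \hat w_{d_j,j}=-\sum_{v\in V_O\setminus\{d_j\}}w_{v,j}\quad\text{if }d_j\in V_O.
$$
Call $w$ and $w'$ \emph{equivalent} if they give the same value of $(W_F,Z_F)$. In this case, for every $j$ with $d_j\in F$, the inputs of $V_O$ have the same sum under $w$ and $w'$. Consequently,
\begin{equation}\label{eq:diff}
 \hat w'-\hat w\in z^D\cZ\quad\text{for equivalent }w,w'.
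\end{equation}

\begin{lemma}\label{lemma:shift}
If $w$ and $w'$ are equivalent and $\hat w'-\hat w\in\cI$, then $Y_O$ has the same law under $w$ and under $w'$. This remains true if the nodes of $F$ send arbitrary functions of the view obtained so far.
\end{lemma}
\begin{proof}
Write $\hat w'-\hat w=\partial x$, where $x$ vanishes outside $E_O$. Let $y$ be the symbols sent in a run with inputs $w$. Consider a second run, with inputs $w'$ and the same randomness in $F$, in which every key link $e$ with sender in $V_O$ carries $y_e+x_e$. A translation preserves the uniform law, so the second run has the correct distribution.

We claim that the symbols of the second run are $y+x$, and argue by induction on the transmissions. For key links with sender in $V_O$ this is the definition. If $s(e)\in F$, then $x_e=0$. The observer has seen the same symbols in both runs so far, so the same symbol is sent on $e$. Finally, let $e\in T_j$ and $s(e)=v\in V_O$. The next symbol on $e$ is determined from the earlier symbols by the balance equation, and
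$$
 (\partial(y+x))_{v,j}=w_{v,j}+(w'_{v,j}-w_{v,j})=w'_{v,j}.
$$
This proves the claim. Since $x$ vanishes on the links that the observer sees, the two views are equal.
\end{proof}

It remains to show that $\cI$ is large. We use the defect form of Rado's theorem (see \cite{Schrijver03}): given finite sets of vectors $\mathcal B_e$, $e\in E_O$, the largest number of these sets from which one can select linearly independent representatives, one from each, is
\begin{equation}\label{eq:rado}
 \min_{E'\subseteq E_O}\Big\{|E_O\setminus E'|+\rank\bigcup_{e\in E'}\mathcal B_e\Big\}.
\end{equation}

\begin{lemma}\label{lemma:rank}
Let $\rho=R(|V_O|-1)-\Delta_O$. Then $|\cI|\ge q^{\rho(N-D)}$. If $\Delta_O=0$, then $z^D\cZ\subseteq\cI$.
\end{lemma}
\begin{proof}
Fix $v_0\in V_O$ and keep only the coordinates in $(V_O\setminus\{v_0\})\times[R]$. The remaining coordinates of an element of $\cZ$, or of a vector $b_{e,v,j}$ with $e\in E_O$, are determined by these. Thus $\cZ$ is identified with $\bA_N^{R(|V_O|-1)}$, and $\cI$ is the image of the matrix $U$ with columns $U_e$, $e\in E_O$.

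Apply \eqref{eq:rado} over the rationals to the sets $\mathcal B_e=\{b_{e,v,j}:v\in\Gamma(e),\,j\in[R]\}$. For $E'\subseteq E_O$, let $\cP$ be the partition of $V_O$ into the connected components of the hypergraph with edges $V(e)$, $e\in E'$. For each $j$, the vectors $b_{e,v,j}$ with $e\in E'$ are the incidence vectors of a graph with these components. The rank in \eqref{eq:rado} is therefore $R(|V_O|-|\cP|)$. Every hidden link that crosses $\cP$ lies outside $E'$, so by \eqref{eq:def} the expression in braces is at least
$$
 c_O(\cP)+R(|V_O|-|\cP|)\ge\rho.
$$
Hence there is a set $E^*$ of $\rho$ hidden links with linearly independent representatives. Choose $\rho$ coordinates in which these representatives have a nonzero determinant. Let $U^*$ be the $\rho\times\rho$ submatrix of $U$ with these rows and with the columns $E^*$.

Expand $\det U^*$ by linearity in each column, using \eqref{eq:label}. The terms correspond to the selections $\sigma$ of one triple for each $e\in E^*$:
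\begin{equation}\label{eq:det}
 \det U^*=\sum_\sigma\theta_\sigma z^{a(\sigma)}.
\end{equation}
Here $a(\sigma)<D$ is the sum of the delays of the selected triples, and $\theta_\sigma$ is the determinant of the selected vectors in the chosen rows. Each column of this determinant has at most one entry $+1$, at most one entry $-1$, and zeros elsewhere. Such matrices are totally unimodular, so $\theta_\sigma\in\{0,\pm1\}$. By construction, some $\theta_\sigma$ is nonzero.

The exponents $a(\sigma)$ are distinct. Indeed, the binary expansion of $a(\sigma)/n$ lists the selected triples that are not tree triples, and for each of the other links of $E^*$ the selection must be its unique tree triple. So there is no cancellation in \eqref{eq:det}, and
$$
 \det U^*=z^bg(z),\qquad b<D,\quad g(0)=\pm1.
$$
The polynomial $g$ is invertible in $\bZ[z]/(z^N)$, and over this ring $U^*\cdot\adj(U^*)\,g^{-1}$ is $z^b$ times the identity matrix. It follows that the projection of $\cI$ on the chosen $\rho$ coordinates contains $z^D\bA_N^\rho$. This proves the first claim. If $\Delta_O=0$, then the chosen coordinates are all the coordinates, which proves the second.
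\end{proof}

If $\Delta_O=0$, then \eqref{eq:diff} and the last two lemmas show that all equivalent inputs give the same law of $Y_O$. In general, once $(W_F,Z_F)$ is fixed, $\hat w$ ranges over a subset of one coset of $\cZ$, and by Lemma~\ref{lemma:shift} the law of $Y_O$ depends only on the coset $\hat w+\cI$. Hence
\begin{align*}
 \ell_O\le\log\frac{|\cZ|}{|\cI|}&\le R(|V_O|-1)N-\rho(N-D)\\
 &=\Delta_ON+\rho D.
\end{align*}
We have arrived at the following statement.

\begin{theorem}\label{thm:finite}
Suppose that all the links have capacity one and that the integers $R_d$ satisfy \eqref{eq:cut}. For every $N>D$, the protocol above has length $N$ and computes $R_d(N-D)$ symbols of the sum at every node $d$ without error. For every observer $O$ it satisfies $\ell_O\le\Delta_ON+nRD$, and it is perfectly private against $O$ if $\Delta_O=0$.
\end{theorem}

{\em Remark:} The protocol uses only additions and subtractions, and its description does not depend on $\bA$ or on the observer. The proof of Theorem~\ref{thm:finite} makes no use of the distribution of the inputs.

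\subsection{The capacity region}\label{sec:region}
We now return to arbitrary capacities and rates.

\begin{theorem}\label{thm:main}
For every network and every finite abelian group of order at least two, the rates $(R_d)$ and the leakage rates $(\Lambda_O)$ are achievable if and only if they satisfy \eqref{eq:cut} and \eqref{eq:leak}. In this case they are achieved by linear protocols with zero error that are perfectly private against every observer with $\Delta_O=0$.
\end{theorem}
\begin{proof}
Necessity is Proposition~\ref{prop:converse}. For sufficiency, fix $0<\eta<1$ and an integer $\nu$ so large that $\lfloor\nu c_e\rfloor\ge(1-\eta)\nu c_e$ for all $e$. Replace each link $e$ by $\lfloor\nu c_e\rfloor$ parallel links of capacity one, and put $R_d'=\lfloor(1-\eta)\nu R_d\rfloor$. An observer who taps $e$ taps all its copies. The capacities have been multiplied by at least $(1-\eta)\nu$, and the rates by at most this factor. Therefore \eqref{eq:cut} holds in the new network, and its deficiencies satisfy $\Delta_O'\le\nu\Delta_O$.

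A protocol of length $N'$ in the new network is a protocol of length $N=\nu N'$ in the original one. Theorem~\ref{thm:finite} gives such protocols with
$$
 \frac{L_d}{N}=\frac{R_d'}{\nu}\Big(1-\frac D{N'}\Big),\qquad
 \frac{\ell_O}{N}\le\Delta_O+\frac{nRD}{N'},
$$
where $D$ does not depend on $N'$. They are perfectly private against $O$ whenever $\Delta_O=0$. It remains to take $\eta$ small, then $\nu$ large, and then $N'$ large.
\end{proof}

For a single destination $d$ and a family $\cO$ of observers, define the \emph{capacity} $C$ as the largest achievable rate $R_d$ with $\Lambda_O=0$ for all $O\in\cO$.

\begin{corollary}\label{cor:capacity}
We have
$$
 C=\min\Big\{\min_{\emptyset\ne S\not\ni d}c^+(S),\ \min_{O\in\cO}\ \min_{|\cP|\ge2}\frac{c_O(\cP)}{|\cP|-1}\Big\},
$$
where $\cP$ runs over the partitions of $V_O$. The capacity does not change if zero error and perfect privacy are required.
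\end{corollary}

\subsection{Examples of graphs}\label{sec:examples}
In these examples there is one destination, no link is wiretapped, and $\cO$ consists of all the coalitions of at most $t\le n-2$ nodes. Suppose first that every edge of an undirected graph $G$ represents two opposite links of capacity one. Let $\lambda(G)$ be the edge connectivity, and let
$$
 \tau(G)=\min_{|\cP|\ge2}\frac{e(\cP)}{|\cP|-1}
$$
be the \emph{strength} of $G$, where $e(\cP)$ counts the edges between different parts of a partition $\cP$ of the vertices. By Corollary~\ref{cor:capacity}, the capacity is
\begin{equation}\label{eq:Ct}
 C_t(G)=\min\Big\{\lambda(G),\ 2\min_{|F|\le t}\tau(G-F)\Big\}.
\end{equation}

\vspace*{.05in}1. {\em Complete graph.} A partition of $K_u$ with largest part $P_1$ has at least $u(u-|P_1|)/2\ge u(|\cP|-1)/2$ crossing edges, with equality for the partition into singletons. Thus $\tau(K_u)=u/2$, and $C_t(K_n)=n-t$ for $1\le t\le n-2$.

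\vspace*{.05in}2. {\em Regular graphs.} Let $G$ be $r$-regular and $r$-edge-connected, for instance a ring, a torus, or a hypercube. Remove at most one vertex and partition the rest into $m\ge2$ parts. At least $r$ edges of $G$ leave each part, and in total at most $r$ of these edges lead to the removed vertex. Hence $2e(\cP)\ge(m-1)r$ and $C_1(G)=r$. Privacy against any single node therefore costs nothing, even though the destination can receive only $r$ symbols per unit of time.

\vspace*{.05in}3. {\em Wireless ring.} Now let $n\ge4$ nodes form a ring, and let each node have one link of capacity one that is heard by both its neighbors. Without privacy the capacity is $1$. A single curious node leaves $n-1$ other nodes and $n-3$ hidden links, each formed of three consecutive nodes. The partition into singletons gives the ratio $(n-3)/(n-2)$, and this is the least ratio among the partitions crossed by all the hidden links. Suppose instead that $u\ge1$ hidden links do not cross $\cP$. Any $k$ of them that form a connected component cover at least $k+2$ nodes, so $|\cP|\le n-2-u$. As $n-3-u$ links cross $\cP$, the ratio is at least $1$. The empty coalition imposes no constraint, and so the capacity for $t=1$ is $(n-3)/(n-2)$.

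\section{Active coalitions and the start-up delay}\label{sec:ext}
Suppose that the nodes of $F$ may send arbitrary symbols, with a missing symbol read as $0$. A link still delivers the same symbol to all its receivers. Such a coalition can always change the sum by changing its own inputs. In our protocol it can do nothing more.

\begin{proposition}\label{prop:active}
Consider the protocol of Theorem~\ref{thm:finite} with a single destination $d$, and let $\Delta_O=0$. For any behavior of $F$ the following hold.

1) If $d\in F$, then the law of $Y_O$ depends on the inputs of $V_O$ only through their sum.

2) If $d\notin F$, then the law of $Y_O$ does not depend on the inputs of $V_O$, and the output of $d$ is their sum plus a function of $Y_O$.
\end{proposition}
\begin{proof}
The claims about the law of $Y_O$ follow from \eqref{eq:diff} and Lemmas~\ref{lemma:shift} and~\ref{lemma:rank}. The nodes of $V_O\setminus\{d\}$ enforce \eqref{eq:balance} whatever they receive. So for $d\notin F$, equation \eqref{eq:zero} gives
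$$
 -(\partial y)_{d,j}=\sum_{v\in V_O\setminus\{d\}}w_{v,j}+\sum_{v\in F}(\partial y)_{v,j}.
$$
The last sum involves only links with an endpoint in $F$.
\end{proof}

The delay $D$ is paid once and does not affect the rate, but with our explicit labels it is exponential in the number of triples. Over a field it can be made polynomial.

\begin{proposition}
Let $\cO$ be a family of observers, and let $\bA$ be the additive group of a finite field $\bF$ with $|\bF|>nR|\cO|$. For a suitable choice of labels, Theorem~\ref{thm:finite} holds for all $O\in\cO$ with $D=n^2R$.
\end{proposition}
\begin{proof}
For each triple that is not a tree triple, replace $z^{a(e,v,j)}$ in \eqref{eq:label} by $g_{e,v,j}z^n$, with $g_{e,v,j}\in\bF$. Causality and Lemma~\ref{lemma:shift} are not affected. Regard the $g_{e,v,j}$ as variables. Different selections in \eqref{eq:det} give different monomials in these variables. Hence, for every $O\in\cO$, some coefficient of $\det U^*$ as a polynomial in $z$ is a nonzero polynomial in the $g_{e,v,j}$, of degree at most $\rho\le nR$. The product of these polynomials over $\cO$ has degree less than $|\bF|$, so it is nonzero at some point. At this point each determinant has the form $z^bg(z)$ with $g(0)\ne0$ and $b\le n\rho\le D$. The rest of the proof is unchanged.
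\end{proof}

A small field can be enlarged by grouping the symbols. Since there are fewer than $2^{n+|E|}$ observers, groups of $O(n+|E|+\log_2R)$ symbols suffice for all of them.

\section{The least total communication}\label{sec:LP}
Let $G$ be a connected undirected graph with one destination, and suppose that sending a symbol along an edge $e$, in either direction, costs $\omega_e\ge0$. We may choose the capacities of the two directions of each edge, and we denote their sum by $x_e$. We ask for the cheapest choice that supports rate $1$ with no leakage to a family $\cO$. Tapping an edge reveals both its directions. We include in $\cO$ the empty observer $(\emptyset,\emptyset)$, to which no protocol leaks anything. Let $G_O$ be the graph formed by $V_O$ and the hidden edges.

\begin{theorem}\label{thm:LP}
The least cost per symbol of the sum equals the value of the linear program
$$
 \begin{array}{ll}
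 \text{minimize}&\displaystyle\sum_e\omega_ex_e\\[2mm]
 \text{subject to}&\displaystyle\sum_{e\in G_O\text{ crossing }\cP}x_e\ge|\cP|-1,\qquad x\ge0,
 \end{array}
$$
with one constraint for each $O\in\cO$ and each partition $\cP$ of $V_O$.
\end{theorem}
\begin{proof}
The constraints are necessary by \eqref{eq:leak}. Conversely, let $x$ be feasible. By the fractional form of the Tutte--Nash-Williams theorem \cite{Schrijver03}, the constraints of the empty observer imply that $x$ dominates a convex combination of the indicator vectors of spanning trees of $G$. Direct each of these trees toward the destination, and direct the remaining capacity arbitrarily. Then \eqref{eq:cut} holds with $R=1$, and $\Delta_O=0$ for all $O\in\cO$. Now apply Theorem~\ref{thm:main}.
\end{proof}

The same proof shows that if each edge has a fixed capacity that can be divided freely between its two directions, then the capacity is the least weighted strength of the graphs $G_O$. The strength of a graph is its summation capacity without privacy. Thus the nodes achieve against an unknown observer the worst-case rate that they would have if the observer were identified and its nodes and edges were deleted.

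For $G=K_n$ with unit costs and coalitions of at most $t\le n-2$ nodes, symmetry allows us to take all the $x_e$ equal. Example~1 then gives $x_e=2/(n-t)$ and the total $n(n-1)/(n-t)$. This special case is the communication problem solved in \cite{Sun26}, and we make no claim to it.

\vspace*{.05in}{\em Remark (private node repair):} For a linear MDS code of dimension $k$, the contents of a failed node can be written as $\sum_iC_iU_i$, where $C_1,\dots,C_k$ are the contents of $k$ helpers and the matrices $U_i$ are invertible. For uniformly distributed data the summands are independent and uniform. Applied to the graph spanned by the helpers and the failed node, Theorem~\ref{thm:LP} therefore gives the least bandwidth per symbol, for long blocks, of a repair that reveals to each coalition in $\cO$ only the contents of its own nodes.

\section{Secure summation on random graphs}\label{sec:random}
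We return to the setting of \eqref{eq:Ct} and ask how large the coalitions can be before privacy reduces the rate. Write $e(S)$ for the number of edges inside a set $S$. For $1\le\gamma\le r\le n$, call a graph on $n$ vertices \emph{$(r,\gamma)$-uniform} if all its degrees lie in $[r-\gamma,r+\gamma]$ and
\begin{equation}\label{eq:uniform}
 \Big|2e(S)-\frac rn|S|^2\Big|\le\gamma|S|\quad\text{for all }S\subseteq V.
\end{equation}

\begin{proposition}\label{prop:uniform}
If $G$ is $(r,\gamma)$-uniform and $t\le\min\{r-\gamma,n-2\}$, then
$$
 \big|C_t(G)-\min\{r(1-t/n),\,2(r-t)\}\big|\le6\sqrt{\gamma r}.
$$
\end{proposition}
\begin{proof}
Put $\beta=\sqrt{\gamma r}\ge\gamma$. Let $|F|\le t$, let $V'=V\setminus F$, and let $\cP$ be a partition of $V'$ into at least two parts, with largest part $P_1$. Put $S=V'\setminus P_1$ and $u=|S|\ge|\cP|-1$.

Suppose that $u\le n\beta/r$. Then $2e(S)\le2\beta u$ by \eqref{eq:uniform}. Every vertex of $S$ has at least $r-\gamma-t$ neighbors in $V'$. Counting only the edges between $S$ and $P_1$, we get
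\begin{equation}\label{eq:small}
 e(\cP)\ge u(r-t-3\beta).
\end{equation}
Suppose that $u>n\beta/r$. Then $\gamma n<\beta u$. Applying \eqref{eq:uniform} to $V'$ and to every part, and using $\sum_i|P_i|^2\le|P_1||V'|$, we get
\begin{align}
 2e(\cP)&\ge\frac rn\Big(|V'|^2-\sum_i|P_i|^2\Big)-2\gamma n\notag\\
 &\ge u\big(r(1-t/n)-2\beta\big).\label{eq:large}
\end{align}
Thus $2\tau(G-F)\ge\min\{r(1-t/n),2(r-t)\}-6\beta$. Next, $\lambda(G)\ge r-3\beta$. For a cut whose smaller side is one vertex this follows from the bound on the degrees, and for the other cuts it follows from \eqref{eq:small} and \eqref{eq:large} with $t=0$ and $u\ge2$. By \eqref{eq:Ct}, this proves the lower bound on $C_t(G)$.

For the upper bound, let $F$ consist of $t$ neighbors of some vertex. Separating this vertex from the rest of $V'$ gives $2\tau(G-F)\le2(r-t)+2\gamma$. The partition of $V'$ into singletons gives
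$$
 2\tau(G-F)\le\frac{2e(V')}{|V'|-1}\le r(1-t/n)+2+2\gamma.\qedhere
$$
\end{proof}

\begin{theorem}\label{thm:random}
Let $G$ be drawn from the Erd\H{o}s--R\'enyi ensemble $\cG_{n,p}$ with $np/\ln n\to\infty$, and let $t=\lfloor\alpha np\rfloor$ for a fixed $\alpha\in[0,1)$. Then, with probability tending to one,
$$
 C_t(G)=\big(\min\{1-\alpha p,\ 2(1-\alpha)\}+o(1)\big)\,np.
$$
\end{theorem}
\begin{proof}
Put $r=np$ and $\gamma=5\sqrt{r\ln n}=o(r)$. For a set $S$ of $u$ vertices, $e(S)$ is binomial with mean at most $ur/2$. By Bernstein's inequality, for large $n$ it deviates from its mean by more than $2u\sqrt{r\ln n}$ with probability at most $2n^{-2u}$. There are at most $n^u$ such sets, so \eqref{eq:uniform} holds with probability $1-o(1)$. Likewise, a given degree deviates from its mean by more than $4\sqrt{r\ln n}$ with probability at most $2n^{-4}$. Hence $G$ is $(r,\gamma)$-uniform with probability $1-o(1)$, and Proposition~\ref{prop:uniform} applies.
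\end{proof}

If $p\to0$, then the capacity is asymptotic to its value without privacy precisely when $\alpha\le1/2$. Beyond this point it decreases linearly and vanishes as $\alpha\to1$.

Random regular graphs behave in the same way. For fixed $r\ge4$, with probability tending to one all their nontrivial eigenvalues are at most $2\sqrt r$ in absolute value \cite{Friedman08}, which implies \eqref{eq:uniform} with $\gamma=2\sqrt r$. So for $t\le r-2\sqrt r$ and large $n$ the capacity is $\min\{r,2(r-t)\}+O(r^{3/4})$. For comparison, consider repeating a protocol that adds one symbol at a time and sends whole symbols. In such a protocol every node has to communicate with at least $t+1$ others (cf.\ \cite{ChorK93}), so its rate on an $r$-regular graph is at most $2r/(t+1)$. For $t$ close to $r/2$, this is a constant, while the capacity is close to $r$.

\section{Conclusion}
We determined the rates and leakages that can be achieved when the nodes of an arbitrary network add their private inputs. The only obstructions are the directed cuts of the network and the partitions of the nodes outside the coalition. One explicit protocol meets all these bounds together, because intermediate processing lets each symbol be part of the delivered sums and of the keys at the same time. The result gives a linear program for the least total communication on any graph, and a sharp threshold for the cost of privacy on random graphs.

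Several questions are left open. Our protocol draws a fresh random symbol for every use of a key link, and we do not know the joint region of link rates and randomness rates in a general network. If some nodes hold no input, the proof of Lemma~\ref{lemma:part} applies only to partitions in which every part contains an input or the destination. A general formula for this case seems unlikely, since it includes secure unicast with randomness at the relays, which is as hard as multiple-unicast network coding \cite{HHLK18}; special topologies may still be tractable. Finally, it would be useful to extend the balance equations to nodes that drop out during the protocol.

\appendix
We prove Lemma~\ref{lemma:trees}. Let $\mu(S)$ be the number of streams $j$ with $d_j\notin S$, so that \eqref{eq:cut} reads $c^+(S)\ge\mu(S)$ for all nonempty $S$. Edmonds' theorem \cite{Edmonds73} states that in a directed graph this condition is sufficient for the existence of arc-disjoint spanning trees directed toward $d_1,\dots,d_R$. It is therefore enough to show that if a link $e$ has two distinct receivers $v_1$ and $v_2$, then one of them can be deleted from $\Gamma(e)$ without violating the condition.

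Suppose that neither can be deleted. Then for $i=1,2$ there is a set $S_i$ with $c^+(S_i)=\mu(S_i)$ and $V(e)\setminus S_i=\{v_i\}$. The contribution of a link $f$ to $c^+(S)$ is the indicator of the event that $s(f)\in S$ and $V(f)\not\subseteq S$, which is a submodular function of $S$. The link $e$ contributes to $c^+(S_1)$, to $c^+(S_2)$, and to $c^+(S_1\cap S_2)$, but not to $c^+(S_1\cup S_2)$. The set $S_1\cap S_2$ contains $s(e)$ and so is nonempty. Hence
\begin{align*}
 \mu(S_1)+\mu(S_2)&=c^+(S_1)+c^+(S_2)\\
 &\ge c^+(S_1\cap S_2)+c^+(S_1\cup S_2)+1\\
 &\ge\mu(S_1\cap S_2)+\mu(S_1\cup S_2)+1.
\end{align*}
This is impossible because $\mu$ is modular.\qed

\end{document}
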